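\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Uniqueness of shrinking gradient K\"ahler-Ricci solitons\\ on singular Fano fibrations}
\author{Claude}
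\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a non-compact log Fano fibration with klt singularities carries, up to biholomorphism, at most one shrinking gradient K\"ahler-Ricci soliton with proper soliton potential. The polarizing vector field is not prescribed, and no toric symmetry or curvature bound is assumed. This extends the theorems of Cifarelli and of Esparza-Zhang from manifolds to singular varieties and to pairs. We also prove a Matsushima theorem in this generality, and show that every toric log Fano fibration with a fixed point carries exactly one such soliton.
\end{abstract}

\section{Introduction}

A K\"ahler form $\omega$ on a complex manifold $M$ is a \emph{shrinking gradient K\"ahler-Ricci soliton} if
\begin{equation}\label{krs}
\Ric_\omega+i\p\bp f=\omega
\end{equation}
for a function $f$ whose gradient $X$ is real holomorphic. Complete solutions model finite-time singularities of the K\"ahler-Ricci flow, so one would like to know whether the complex structure determines them.

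Cifarelli \cite{Cif} proved that it does for torus-invariant solitons on non-compact toric manifolds, and Y.~Li and W.~Zhang \cite{LWZ} treated toric orbifolds. Esparza \cite{Esp} proved uniqueness among asymptotically conical solitons; see also \cite{CD1,LZ}. Esparza and J.~Zhang \cite{EZ} have now proved uniqueness on every complex manifold, and uniqueness of $X$ was obtained independently by Conlon-Deruelle \cite{CD2}.

Singularity models need not be smooth, however. Hallgren-Zhang \cite{HZ} show that they are polarized Fano fibrations with klt singularities, and this is the setting in which Sun-Zhang \cite{SZ} conjecture existence and uniqueness. The singular problem was already raised for toric varieties in \cite[Section 5, Question 4]{Cif}. In this paper we prove uniqueness in the singular setting, with no toric hypothesis and allowing a boundary divisor.

Throughout, $M$ is a connected non-compact normal complex space of dimension $n$, $D$ is an effective $\mathbb Q$-divisor with $(M,D)$ klt, and $L=-(K_M+D)$. We write $\Aut(M,D)$ for the group of biholomorphisms preserving $D$. It acts canonically on $L$. The first definition is the logarithmic version of that in \cite{SZ}.

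\begin{definition}\label{pol}
A real holomorphic vector field $X$ makes $(M,D)$ a \emph{polarized Fano fibration} if $(M,D)$ has an algebraic structure such that:
\begin{enumerate}
\item there is a projective morphism $\pi:M\to Y$ to an affine variety, with $\pi_*\mathcal O_M=\mathcal O_Y$ and $L$ ample;
\item the closure of the flow of $JX$ is a compact torus $T$, whose complexification acts algebraically and preserves $D$;
\item every nonconstant regular eigenfunction of $X$ has positive eigenvalue.
\end{enumerate}
\end{definition}

Let $\gamma_s$ be the flow of $X/2$. A metric $e^{-\phi}$ on $L$ determines a measure $\mu_\phi$ on $M$. We put $\phi^s=\gamma_s^*\phi$ and $\MA(\phi)=(i\p\bp\phi)^n/((2\pi)^nn!)$.

\begin{definition}\label{shr}
A \emph{shrinker} on $(M,D)$ is a pair $(\phi,X)$, with $X$ as in Definition \ref{pol} and $\phi$ a $T$-invariant, locally bounded, plurisubharmonic metric on $L$, such that:
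\begin{enumerate}
\item on some nonempty Zariski open set, $\omega=i\p\bp\phi$ is a smooth K\"ahler form and
\begin{equation}\label{MA}
\MA(\phi)=e^{f}\mu_\phi,\qquad f=\p_s\phi^s|_{s=0};
\end{equation}
\item $f$ is \emph{proper}: its sublevel sets are relatively compact in $M$.
\end{enumerate}
\end{definition}

Equation \eqref{MA} is \eqref{krs} written for potentials, and properness plays the role of completeness. Every complete smooth solution of \eqref{krs} is a shrinker: $X$ satisfies Definition \ref{pol} by \cite{SZ}, and $f$ is proper by \cite{CZ}. Conversely, every shrinker is metrically complete at infinity (Proposition \ref{upper}).

\begin{mtheorem}\label{A}
If $(\phi_0,X_0)$ and $(\phi_1,X_1)$ are shrinkers on $(M,D)$, then there is $\alpha\in\Aut(M,D)$ with $\alpha^*\phi_1=\phi_0$ and $\alpha^*X_1=X_0$.
\end{mtheorem}

The two fields need not commute, nor define the same algebraic structure. For smooth $M$ and $D=0$ we recover \cite[Theorems A and B]{Cif} and \cite[Theorem 1.2]{EZ}. Properness cannot be omitted, even on $\C$ (Section \ref{example}).

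Let $\Aut^X\subset\Aut(M,D)$ be the stabilizer of $X$, and let $G^X\subset\Aut^X$ be the stabilizer of $\phi$. The smooth case of the following Matsushima theorem is due to \cite{CDS} under a Ricci bound, and to \cite{CD2,EZ} in general.

\begin{mtheorem}\label{B}
For every shrinker $(\phi,X)$, the group $G^X$ is a compact Lie group and $\Aut^X$ is its complexification.
\end{mtheorem}

We give two applications. The second answers Question 4 of \cite{Cif}.

\begin{mcor}\label{limits}
Consider the non-compact singular solitons that arise as noncollapsed limits of compact K\"ahler-Ricci flows or of smooth shrinkers, as in \cite[Section 2.2]{HZ}. If two of them are biholomorphic, then they are holomorphically isometric.
\end{mcor}

\begin{mcor}\label{toric}
Let $P=\{x\in\R^n:\langle\nu_i,x\rangle\ge-c_i\}$ be an unbounded polyhedron with a vertex, where the $\nu_i\in\mathbb Z^n$ are its primitive facet normals and $c_i\in(0,1]\cap\mathbb Q$. Let $M$ be the associated toric variety and $D=\sum(1-c_i)D_i$. Up to $\Aut(M,D)$ there is exactly one shrinker on $(M,D)$, and it can be chosen $T^n$-invariant.
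\end{mcor}

The existence half of Corollary \ref{toric} rests on the moment measure theorem of Cordero-Erausquin and Klartag \cite{CK}, and parallels the compact case \cite{BB}. It gives smoothness on the dense orbit only. Wang-Zhu \cite{WZ} construct smooth solitons on a class of toric manifolds and report overlapping work of Collins-Huang-Tong-Xu. We have not seen the latter, and claim no priority for existence.

On compact singular varieties, uniqueness follows from Berndtsson's convexity theorem \cite{Ber,BBEGZ,BWN}; for Ricci-flat cones see \cite{DS}. The proofs in \cite{Esp,EZ} apply that convexity along weak geodesics, using estimates for complete smooth solitons which are not available here. We use explicit Bergman geodesics instead. Proving uniqueness by quantization is Donaldson's idea \cite{Don}, the weighted Bergman measures are those of Berman-Witt Nystr\"om \cite{BWN}, and extracting a vector field from the second variation is Berndtsson's idea \cite{Ber}. The additional work is to control these objects at infinity and near the singular set using only \eqref{MA} and properness.

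Section 2 proves convergence of the Bergman measures and growth estimates for $\phi$. Section 3 proves uniqueness for fixed $X$. Section 4 removes that restriction and gives the applications. Section 5 lists what remains open.

\section{K\"ahler geometry on polarized Fano fibrations}

\subsection{Algebraic preliminaries}

Fix $X$ as in Definition \ref{pol}. Choose $r$ so that $rL$ is Cartier and
\[
R=\bigoplus_{k\in r\mathbb Z_{\ge0}}R_k,\qquad R_k=H^0(M,kL),
\]
is generated by $R_0$ and $R_r$. Then $M=\operatorname{Proj}R$. A section $\tau$ is \emph{homogeneous of weight} $w$ if $\gamma_s^*\tau=e^{ws/2}\tau$. Choose homogeneous generators $z_i$ of the algebra $R_0$, of weights $w_i>0$, and homogeneous generators $\sigma_j$ of the $R_0$-module $R_r$. They embed $M$ in the product of an affine and a projective space. The point $o=\{z=0\}$ is the \emph{vertex} of $Y$.

From now on $k$ is a large multiple of $r$, and constants $C$ do not depend on $k$. The weight spaces of $R_k$ are finite-dimensional, and the weights are at least $-Ck$. By relative GAGA and expansion at $o$, homogeneous holomorphic sections of $kL$ or of the tangent sheaf are algebraic. In particular $X$ determines $R$.

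It follows also that the space $\g$ of $T$-invariant holomorphic $(1,0)$-vector fields on $M_{\reg}$ is finite-dimensional, since these extend to $M$ by normality. They act linearly on each weight space of $R_0$, and $z$ is a proper map. So every bounded measurable path in $\g$ generates a global flow of biholomorphisms.

\begin{lemma}\label{count}
Let $N$ be a quotient of $R$ by an ideal homogeneous for degree and weight, with Krull dimension at most $d+1$. For each $c>0$,
\[
\sum_w e^{-cw/k}\dim N_{k,w}\le C_c\,k^d .
\]
\end{lemma}

\begin{proof}
Pass to an initial ideal in the variables $z_i,\sigma_j$. The resulting monomial basis of $N$ is a finite union of sets, each consisting of a fixed monomial times all monomials in at most $d+1$ variables. For large $k$, only sets with $q\ge1$ of the variables $\sigma_j$ contribute. These variables contribute a factor $O(k^{q-1})$, and each $z_i$ contributes a factor $O(k)$.
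\end{proof}

For $\tau\in R_k$ write $|\tau|_\phi^2=|\tau|^2e^{-k\phi}$. Locally on $M_{\reg}$ we have $\mu_\phi=e^{-\phi}|e_D|^{-2}dV$, where $e_D$ is a defining function of $D$. The klt condition says that $\mu_\phi$ is locally finite on $M$ when $\phi$ is locally bounded. We use the reference data
\[
\phi_*=\tfrac1r\log\sum|\sigma_j|^2,\qquad \rho=\sum|z_i|^{2/w_i},\qquad \ell=1+\log(1+|z|^2),\qquad \omega_*=i\p\bp(\phi_*+\ell),
\]
and write $|\cdot|_*$ and $\mu_*$ for the norm and measure of $\phi_*$. We have $\rho\circ\gamma_s=e^s\rho$ and $|\phi_*^s-\phi_*|\le C|s|$. Hence $\mu_*\{\rho\le t\}$ grows polynomially in $t$, and every $\tau\in R_k$ of weight $ka$ satisfies
\begin{equation}\label{poly}
|\tau|_*^2\le\max(1,\rho)^{k(a+C)}\,[\tau]^2,\qquad [\tau]:=\sup_{\rho\le1}|\tau|_* .
\end{equation}

Fix an equivariant projective resolution $M'\to M$ which is an isomorphism over $M_{\reg}$, and for which the preimage of the singular set is a divisor $E$. Fix a $T$-invariant K\"ahler form $\omega'$ on $M'$.

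\begin{lemma}\label{sup}
Let $0\ne\sigma\in R_l$ with $l>0$, and let $K\subset M$ be compact. There are a compact set $K'$ and a constant $C$ such that, for $0\le lj\le k$ and $\tau\in R_{k-lj}$,
\[
\sup_K|\tau|_*^2\le C^k\int_{K'}|\sigma^j\tau|_*^2\,d\mu_* .
\]
\end{lemma}

\begin{proof}
Work in finitely many charts of $M'$ trivializing $rL$, and average over a ball of fixed radius about $x$. The function $\log|\tau|^2$ is subharmonic, while $\log|\sigma|$ and $\log(d\mu_*/dV)$ are locally integrable. So $\log|\tau(x)|^2$ is at most $C(j+1)$ plus the average of $\log(|\sigma^j\tau|^2d\mu_*/dV)$. Now apply Jensen's inequality.
\end{proof}

\subsection{Setup of the equation}

Let $(\phi,X)$ be a shrinker and write $\mu=\mu_\phi$. By $T$-invariance we may take the open set in Definition \ref{shr} to be
\[
U=\{\sigma\ne0\}\subset M_{\reg}\setminus\operatorname{supp}D
\]
for a homogeneous $\sigma\in R_l$ with $l>0$. This is an affine manifold preserved by $\gamma_s$, and on it $X=\nabla f$. The operator $\Delta_f=\tr_\omega i\p\bp-\frac12X$ satisfies $\int v\Delta_fu\,d\mu=-\int\re\langle\p u,\p v\rangle d\mu$ for real $u,v$ with $v$ compactly supported in $U$. Pulling back \eqref{MA}, and then differentiating at $s=0$, gives
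\begin{equation}\label{flow}
\p_s\phi^s=f\circ\gamma_s,\qquad \MA(\phi^s)=e^{f\circ\gamma_s}\mu_{\phi^s},\qquad \Delta_ff=-f.
\end{equation}

Since $\frac12Xf=|\p f|^2\ge0$, the metric $\phi^s$ is convex in $s$. Thus $\phi-\phi^{-1}\le f\le\phi^1-\phi$, so $f$ is bounded on relatively compact subsets of $M$. By properness it is bounded below.

Given $A$, choose a level set of $\rho$ on which $f\ge A+C$. There $(\phi-\phi_*)\circ\gamma_s=\phi^s-\phi_*^s\ge As-C_A$ for $s\ge0$. Therefore
\begin{equation}\label{superlog}
\phi-\phi_*\ge A\log(1+\rho)-C_A\qquad\text{for every }A>0 .
\end{equation}
In particular $\mu$ is finite, and so is $\|\tau\|^2=\int|\tau|_\phi^2\,d\mu$ for every $\tau\in R_k$.

\subsection{Bergman measures}

Distinct weight spaces are orthogonal. Let $(\tau_j)$ be an orthonormal basis of $R_k$ with weights $ka_j$, and set
\[
b_k=k^{-n}\sum_je^{-a_j}|\tau_j|_\phi^2 .
\]
By Lemma \ref{count}, $k^{-n}\sum e^{-ca_j}\le C_c$ for every $c>0$.

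\begin{proposition}\label{berg}
We have $b_k\to1$ locally uniformly on $U$ and in $L^1(\mu)$. Hence $W=\mu(M)=\lim k^{-n}\sum e^{-a_j}$ depends only on $X$. Moreover $\int e^{f/2}d\mu<\infty$.
\end{proposition}

\begin{proof}
Holomorphic $L^2$ sections on $U$ extend to $M$, and $R_k$ is dense among them by Fourier expansion. So $B_k=\sum|\tau_j|_\phi^2$ is the Bergman function of $K_U+(k+1)L$ on the Stein manifold $U$. We use the standard asymptotic $k^{-n}B_k\mu\to\MA(\phi)$, which holds locally uniformly. The upper bound in it is the mean value inequality at scale $k^{-1/2}$. The lower bound is Tian's peak section construction \cite{Tian}, and the $L^2$ estimate it needs holds for any K\"ahler metric on a Stein manifold \cite[VIII.6.1]{Dem}. By homogeneity,
\[
b_k=k^{-n}(B_k\circ\gamma_{-1/k})\,e^{k(\phi^{-1/k}-\phi)}\longrightarrow e^fe^{-f}=1
\]
locally uniformly on $U$. It remains to show that no mass escapes from $U$.

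\emph{Infinity.} Changing variables by $\gamma_s$ gives, for $\tau\in R_k$ of weight $ka$,
\begin{equation}\label{change}
\|\tau\|^2=e^{kas}\int|\tau|_\phi^2\,e^{-(k+1)(\phi^s-\phi)}d\mu .
\end{equation}
Take $s=-1/(2k+2)$ and $f_k=(\phi^s-\phi)/s$. Then
\[
\int b_ke^{f_k/2}d\mu\le Ck^{-n}\sum e^{-a_j/2}\le C.
\]
Since $f_k\ge f\circ\gamma_{-1}$, which is proper, the mass of $b_k\mu$ outside a large compact set $K\subset M$ is uniformly small. Since $f_k\to f$, Fatou's lemma also gives the last assertion.

\emph{The divisor $\sigma=0$.} Fix a small $\varepsilon>0$, and let $q=\lfloor\varepsilon k\rfloor$. As $b_k$ does not depend on the basis, we may choose one adapted to the subspace $S=\sigma^qR_{k-lq}$.

The quotient $R_k/S$ has a filtration with pieces $\sigma^i(R/\sigma R)_{k-li}$, $0\le i<q$. By Lemma \ref{count} with $d=n-1$, the basis elements orthogonal to $S$ contribute total mass at most $C\varepsilon$. By Lemma \ref{sup}, those in $S$ satisfy $|\tau_j|_\phi^2\le C^k\delta^{2q}$ on $K\cap\{|\sigma|_*\le\delta\}$. For $\delta$ small depending on $\varepsilon$ and $K$, their contribution there tends to zero.

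The set $K\cap\{|\sigma|_*\ge\delta\}$ is compact in $U$, so $L^1$ convergence follows.
\end{proof}

\subsection{Growth of the potential}

The first inequality below says that the scalar curvature is nonnegative. For complete smooth solitons this is due to Chen \cite{Chen}. Having no control of curvature near $M\setminus U$, we work with a finite difference of the potential.

\begin{proposition}\label{upper}
On $U$ we have $|\p f|^2\le f+n$. Consequently every path in $U$ leaving all compact subsets of $M$ has infinite length. Moreover, on each compact set $K\subset M$ we have $\phi^s-\phi_*\le C_Ke^s$ for $s\ge0$.
\end{proposition}

\begin{proof}
We first construct cutoffs. By \eqref{superlog}, $\beta=C-\frac1l\log|\sigma|_\phi^2$ is a nonnegative exhaustion of $U$. If $\sigma$ has weight $la$, then $\frac12X\beta=f-a$ and $\Delta_f\beta=n+a-f\le C$. Put $\eta_N=(1-\beta/N)_+$. Integration by parts gives
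\[
\int|\p\eta_N|^2d\mu=\frac1N\int\eta_N\Delta_f\beta\,d\mu\le\frac CN,\qquad
\int\eta_N|\p f|^2d\mu=\int\eta_Nf^2d\mu+\frac1N\int_{\beta<N}f(f-a)\,d\mu .
\]
As $f\in L^2(\mu)$ by Proposition \ref{berg}, we get $|\p f|\in L^2(\mu)$. Multiply $\eta_N$ by $\min(1,(2-f/\Lambda)_+)$, and let first $N$ and then $\Lambda$ tend to infinity. This gives compactly supported Lipschitz functions $\eta\to1$ on $U$ with $0\le\eta\le1$ and $\int(1+f^2)|\p\eta|^2d\mu\to0$.

For $0<s\le1$ put
\[
p=\phi^{-s}-\phi,\qquad\theta=1-e^{-s},\qquad Q=\frac{p-ns}{\theta}+f+n .
\]
Convexity gives $\inf f\le-p/s\le f$, so $|Q|\le C(1+|f|)$. At each point, $Q=\frac s2(|\p f|^2-f-n)+O(s^2)$.

Apply $\tr A\ge n+\log\det A$ to $e^s\gamma_{-s}^*\omega$, measured against $\omega$. Using \eqref{flow} and $\frac12Xp=f\circ\gamma_{-s}-f$, we obtain
\[
\Delta_fp\ge e^{-s}(n+ns-p)-n-\theta(f\circ\gamma_{-s}-f).
\]
This is exactly $\theta\,\p_sQ\le\Delta_fQ$. Therefore
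\[
\theta\frac d{ds}\int\eta^2Q_+^2\,d\mu\le2\int|\p\eta|^2Q_+^2\,d\mu .
\]
Letting $\eta\to1$ shows that $\int Q_+^2d\mu$ is nonincreasing in $s$. It tends to zero as $s\to0$ by dominated convergence. So $Q\le0$, and $|\p f|^2\le f+n$.

Thus $\sqrt{f+n+1}$ is Lipschitz and proper, which gives the second claim. Also $f\circ\gamma_s+n\le e^s(f+n)$, and integrating in $s$ gives the third.
\end{proof}

For smooth solitons, quadratic growth of the potential is a key estimate of \cite{EZ}. We obtain the lower bound from a barrier and Tsuji's trick \cite{Tsu}.

\begin{proposition}\label{lower}
We have $\phi-\phi_*\ge C^{-1}\rho-C$.
\end{proposition}

\begin{proof}
Choose a smooth projective compactification of $U$, with simple normal crossing boundary $\bigcup\{e_i=0\}$, which dominates the closure of $M$ in the product of projective spaces. The form $\omega_*$ extends to a smooth semipositive form on it, positive on $U$. By the klt condition there are $\kappa_0,\varepsilon\in(0,\frac12)$ with
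\[
|\sigma|_*^{-2\kappa_0/l}\mu_*\le e^{C\ell}\prod|e_i|^{2\varepsilon-2}dV .
\]
Here the factor $e^{C\ell}$ absorbs the components lying over $z=\infty$. By \cite[Theorems A and B]{EGZ} (see also \cite[Appendix B]{BBEGZ}), there is a bounded $\omega_*$-plurisubharmonic function $v$, smooth on $U$, with $(\omega_*+i\p\bp v)^n=c\prod|e_i|^{2\varepsilon-2}dV$ for some $c>0$. For $0<\kappa\le\kappa_0$ put
\[
\chi=(1-\kappa)(\phi_*+\ell+v)+\tfrac\kappa l\log|\sigma|^2 .
\]
Then $\chi-\phi_*\le C_0\ell$ and $\MA(\chi)\ge e^{-C_0\ell}\mu_\chi$ on $U$, with $C_0$ independent of $\kappa$. For $B>C_0$ consider
\[
G=e^{-s}(\phi^s-\chi)-(1+Be^{-s})\ell\qquad\text{on }U\times[0,S].
\]
By \eqref{superlog}, the bound $\phi^s\ge\phi-Cs$ and the pole of $\chi$, the function $G$ attains its minimum.

Suppose this happens with $s>0$. At that point $i\p\bp\phi^s\ge i\p\bp\chi$, so \eqref{flow} gives $f\circ\gamma_s-(\phi^s-\chi)\ge-C_0\ell$. But then $\p_sG\ge e^{-s}(B-C_0)\ell>0$, a contradiction.

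Hence the minimum is at $s=0$, and \eqref{superlog} gives $G\ge-C$ independently of $\kappa$ and $S$. Letting $\kappa\to0$, we get $\phi^s-\phi_*\ge e^s(\ell-C)-C$. On a sufficiently high level set of $\rho$ this gives $(\phi-\phi_*)\circ\gamma_s\ge e^s-Cs-C$, which proves the claim.
\end{proof}

\section{Convexity properties}

In this section $\phi_0$ and $\phi_1$ are shrinkers with the same field $X$. We choose $U$ to serve for both.

\subsection{Bergman geodesics}

Choose a basis $(\tau_j)$ of $R_k$, with weights $ka_j$, which is orthonormal for $\phi_0$ and orthogonal for $\phi_1$. Write $\|\tau_j\|_1^2=e^{-k\lambda_j}$. For $t\in[0,1]$ define
\[
\psi_{k,t}=\frac1k\log\Big(k^{-n}\sum_je^{-a_j+kt\lambda_j}|\tau_j|^2\Big),\qquad
F_k(t)=-\log\mu_{\psi_{k,t}}(M),\qquad m_{k,t}=e^{F_k(t)}\mu_{\psi_{k,t}} .
\]
For $i=0,1$ we have $\psi_{k,i}=\phi_i+\frac1k\log b_{k,i}$, where $b_{k,i}$ is the function $b_k$ of $\phi_i$. We often omit the subscripts $k,t$.

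\begin{lemma}\label{bounds}
Uniformly in $k$ and $t$, and for every $A$,
\[
|\lambda_j|\le C(1+a_j^2),\qquad A\log(1+\rho)-C_A\le\psi-\phi_*\le C(1+\rho),\qquad|\dot\psi|\le C(1+\rho)^2 .
\]
Also $0\le\ddot\psi\le Ck(1+\rho)^4$.
\end{lemma}

\begin{proof}
Let $\tau\in R_k$ have weight $ka$. Lemma \ref{sup}, \eqref{poly} and Proposition \ref{lower} give
\[
C^{-k}[\tau]^2\le\|\tau\|_i^2\le e^{Ck(1+a^2)}[\tau]^2 ,
\]
since $(a+C)\log\rho-\rho/C\le C'(1+a^2)$ for $\rho\ge1$. This bounds $\lambda_j$.

By \eqref{change}, Proposition \ref{upper} and Lemma \ref{sup}, we have $[\tau]^2\le e^{k(Ce^s-as)}\|\tau\|_i^2$ for all $s\ge0$. Take the weighted geometric mean over $i=0,1$, choose $s=1+\log\max(1,\rho)$, and use \eqref{poly}. The result is
\begin{equation}\label{term}
e^{kt\lambda_j}|\tau_j|_*^2\le e^{k(C(1+\rho)-a_j)} .
\end{equation}
This gives the upper bound on $\psi$, and locally uniform convergence of the series and its $t$-derivatives.

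Next let $\tau\in R_r$ be homogeneous. By \eqref{superlog}, $\|\tau^{k/r}\|_i^2\le C_\tau^k$. Write $\tau^{k/r}=\sum c_j\tau_j$, a sum over one weight space. H\"older's inequality gives $\sum|c_j|^2e^{-kt\lambda_j}\le C_\tau^k$, and Cauchy-Schwarz then gives $\psi\ge\frac1r\log|\tau|^2-C_\tau'$. Taking $\tau=z_i^N\sigma_j$, $N\ge0$, proves the lower bound.

Finally, $\dot\psi$ and $\ddot\psi/k$ are the mean and variance of $\lambda_j$ for the probability weights
\[
p_j=k^{-n}e^{-a_j+kt\lambda_j}|\tau_j|^2e^{-k\psi}.
\]
By \eqref{term} and the lower bound on $\psi$, we have $p_j\le k^{-n}e^{-a_j}$ whenever $a_j\ge C(1+\rho)$. Splitting the sums at this value proves the remaining estimates.
\end{proof}

We may therefore differentiate under the integral. With $h=\dot\psi-\int\dot\psi\,dm$,
\begin{equation}\label{deriv}
F_k'=\int\dot\psi\,dm,\qquad\dot m=-h\,m,\qquad F_k''=\int(\ddot\psi-h^2)\,dm .
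\end{equation}

\begin{proposition}\label{ends}
Let $\mathcal E_k=k^{-n}\sum e^{-a_j}\lambda_j$. Then $F_k'(i)-\mathcal E_k/W\to0$ for $i=0,1$. In particular $\int_0^1F_k''\,dt\to0$.
\end{proposition}

\begin{proof}
Take $t=i$, and write $\mu=\mu_{\phi_i}$ and $b_k=b_{k,i}$. The formula for $p_j$ gives
\[
\int\dot\psi\,b_k\,d\mu=\mathcal E_k,\qquad\int\dot\psi^2b_k\,d\mu\le k^{-n}\sum e^{-a_j}\lambda_j^2\le C .
\]
Also $\int\dot\psi^2d\mu\le C$. By Cauchy-Schwarz and Proposition \ref{berg},
\[
\Big|\int\dot\psi\,(b_k-1)\,d\mu\Big|^2\le\int\dot\psi^2(b_k+1)\,d\mu\int|b_k-1|\,d\mu\longrightarrow0 .
\]
Since $\psi_{k,i}\to\phi_i$ on $U$, Lemma \ref{bounds} and dominated convergence give $\int(1+\rho)^2\,d|\mu_\psi-\mu|\to0$. The claim follows from \eqref{deriv}.
\end{proof}

\subsection{The second variation}

Fix $k$ and $t$, and write $\omega_\psi=i\p\bp\psi$. For some $c>0$, $e^{k\psi}$ equals $c\,e^{k\phi_*}(1+|z|^2)$ plus a sum of squared moduli of sections. So on each compact subset of $M$, the form $\omega_\psi$ dominates a positive multiple of $\omega_*$, depending on $k$. Also $\psi$ is jointly plurisubharmonic when $t$ is viewed as the real part of a complex variable. Hence $\ddot\psi\ge|\p h|_{\omega_\psi}^2$ on $U$.

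The next lemma is a form of Berndtsson's curvature formula \cite{Ber} which needs no global estimate for $\bp$.

\begin{lemma}\label{second}
There is a $T$-invariant $(1,0)$-vector field $V$ on $U$ with $|V|_{\omega_\psi}\in L^2(m)$ such that
\[
\int_U|\bp V|_{\omega'}^2\,dm\le F_k''(t),\qquad\int V(u)\,dm=\int uh\,dm\quad\text{for all }u\in C_c^\infty(M_{\reg}).
\]
\end{lemma}

\begin{proof}
All integral norms are taken with respect to $m$. Let $\omega_U$ be a complete $T$-invariant K\"ahler form on $U$, and put $\omega_\nu=\omega'+\omega_U/\nu$.

An $L^2$ holomorphic function on $U$ extends to $M$, so its $T$-average is constant. Thus $h$ is orthogonal to $\ker\bp$, and lies in the closure of the range of $\bp^*$, the adjoint for $(\omega_\nu,m)$. Choose a $(0,1)$-form $\alpha_\nu$ with $\|\bp^*\alpha_\nu-h\|\le1/\nu$. Projecting to $(\ker\bp^*)^\perp$ and averaging, we may take $\alpha_\nu$ to be $\bp$-closed and $T$-invariant. Let $V_\nu$ be its $\omega_\nu$-dual.

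Since $\omega_\nu$ is complete, test forms are dense in the graph norm \cite[VIII.3.2]{Dem}. The Bochner-Kodaira identity therefore gives
\[
\|\bp V_\nu\|_{\omega_\nu}^2+\|V_\nu\|_{\omega_\psi}^2\le\|\bp^*\alpha_\nu\|^2 .
\]
Using cutoffs whose $\omega_\nu$-gradients tend uniformly to zero, we also have $\int V_\nu(u)\,dm=\int u\,\bp^*\alpha_\nu\,dm$ for every smooth real $u$ with $u,|\p u|_{\omega_\psi}\in L^2(m)$. This class contains $h$ and $C_c^\infty(M_{\reg})$.

Let $V$ be a weak limit of the $V_\nu$. Then $\int V(u)\,dm=\int uh\,dm$ for all such $u$. Since $\omega_\nu\to\omega'$ on compact subsets of $U$, lower semicontinuity gives $\|\bp V\|_{\omega'}^2+\|V\|_{\omega_\psi}^2\le\|h\|^2$. Taking $u=h$ gives $2\|h\|^2\le\|V\|_{\omega_\psi}^2+\|\p h\|_{\omega_\psi}^2$. Adding these inequalities,
\[
\|\bp V\|_{\omega'}^2\le\|\p h\|_{\omega_\psi}^2-\|h\|^2\le F_k''(t).\qedhere
\]
\end{proof}

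\begin{lemma}\label{near}
For each compact $K\subset M_{\reg}$ there is $H\in\g$ with $\int_K|V-H|_{\omega'}^2\,dm\le C_KF_k''(t)$, where $C_K$ is independent of $k$ and $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{bounds}, $m$ is uniformly comparable to $\mu_*$ on compact subsets of $M$. Let $e_E$ define $E$. By algebraicity there is an $N$ such that, on each compact subset of $M'$, $\omega_*\ge c|e_E|^{2N}\omega'$ and $\mu_*\ge c|e_E|^{2N}\omega'^n$ for some $c>0$. So $v=e_E^{2N}V$ is an $L^2_{\rm loc}$ section of $\mathcal T=T_{M'}(2NE)$. A $\bp$-equation with $L^2_{\rm loc}$ data extends across analytic sets \cite[VIII.7.3]{Dem}. Thus $\|\bp v\|_{L^2(K')}^2\le C_{K'}F_k''$ for each compact $K'\subset M'$, with $C_{K'}$ independent of $k$ and $t$.

The manifold $M'$ is holomorphically convex. By Prill's theorem (\cite{Pri}; see also \cite{CDM}), the cohomology of a coherent sheaf on such a space is Hausdorff. It follows that $\bp$ has closed range on $L^2_{\rm loc}$ sections of $\mathcal T$. Indeed, if $\bp v_j$ converges, convergent local solutions on a cover by balls give a convergent sequence of \v Cech coboundaries, and the limit is again a coboundary.

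Let $K_1\subset M_{\reg}$ be a $T$-invariant compact neighborhood of $K$. The open mapping theorem for Fr\'echet spaces now gives $K'$ and $C$, independent of $v$, such that $v$ is within $C\|\bp v\|_{L^2(K')}$ of a global holomorphic section in $L^2(K_1)$. Divide that section by $e_E^{2N}$, restrict it to $M_{\reg}$, and average over $T$. We obtain $H\in\g$ with $\int_{K_1}|V-H|^2\omega'^n\le CF_k''$.

It remains to insert the weight $|e_D|^{-2}$. On a small ball in $K_1$, H\"ormander's estimate gives $V'$ with $\bp V'=\bp V$ and $\int|V'|^2d\mu_*\le CF_k''$. Then $V-H-V'$ is holomorphic with squared $L^2$ norm at most $CF_k''$. On a smaller ball it obeys the same bound pointwise. Covering $K$ by such balls completes the proof.
\end{proof}

\subsection{Uniqueness for a fixed vector field}

By Lemma \ref{bounds}, all the $m_{k,t}$ lie in the weakly compact set $\mathcal M$ of measures satisfying
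\[
e^{-C(1+\rho)}\mu_*\le m\le C_A(1+\rho)^{-A}\mu_*\qquad\text{for all }A .
\]

\begin{lemma}\label{inj}
There are real $u_1,\dots,u_q\in C_c^\infty(M_{\reg})$ such that $|H|\le C\sum_i|\int H(u_i)\,dm|$ for all $H\in\g$ and $m\in\mathcal M$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that $H=0$ whenever $\int H(u)\,dm=0$ for all test functions $u$. In that case $\re H$ and $\im H$ both preserve $m$, and hence so does the complex flow $g_\zeta$ of $H$.

Regard $\tau\in R_r$ as a section of $-rK_M$ on $M_{\reg}$. Its squared norm for the volume form $m$ is $|\tau|_*^2(dm/d\mu_*)^r$, which is bounded. The same bound holds for each $g_\zeta^*\tau$. By the lower bound on $m$, the entire function $\zeta\mapsto(g_\zeta^*\tau)(x)$ is bounded for every $x\in U$, hence constant. So $g_\zeta$ fixes $R_r$, and $H=0$.
\end{proof}

\begin{proposition}\label{fixed}
There is $g_1\in\Aut^X$ with $g_1^*\phi_1=\phi_0$. Moreover, $g_1^{-1}$ is the time-one flow of a bounded measurable family $JZ_t$, where each real holomorphic field $Z_t$ preserves $D$, $X$ and $\phi_0$.
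\end{proposition}

\begin{proof}
Let $H_{k,t}\in\g$ minimize $\sum_i|\int(H(u_i)-u_ih)\,dm_{k,t}|^2$. By Lemmas \ref{bounds} and \ref{inj}, the minimizer is unique, continuous in $t$, and uniformly bounded.

Given a real $u\in C_c^\infty(M_{\reg})$, apply Lemma \ref{near} to a compact set containing the supports of $u$ and the $u_i$. By minimality and Lemma \ref{inj}, the resulting $H$ is within $C_u(F_k'')^{1/2}$ of $H_{k,t}$. Using \eqref{deriv} and Lemma \ref{second}, we get
\[
\Big|\frac d{dt}\int u\,dm_{k,t}+\int H_{k,t}(u)\,dm_{k,t}\Big|\le C_uF_k''(t)^{1/2}.
\]
The right side tends to zero in $L^2[0,1]$ by Proposition \ref{ends}.

The paths $m_{k,t}$ are uniformly Lipschitz in total variation. Along a subsequence, $m_{k,t}\to m_t$ weakly and uniformly in $t$, and $H_{k,t}\to H_t$ weak-$*$ in $L^\infty([0,1],\g)$. The endpoints are $m_i=\mu_{\phi_i}/W$. Taking real and imaginary parts in the limit, we have for almost every $t$
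\[
\frac d{dt}\int u\,dm_t=-\int(\re H_t)u\,dm_t,\qquad\int(\im H_t)u\,dm_t=0 .
\]
Let $g_t$ be the flow of $-\re H_t$. It preserves $M_{\reg}$ and $X$. Testing the first equation with $u\circ g_t^{-1}$ gives $m_t=(g_t)_*m_0$. Hence $g_1^*\mu_{\phi_1}=\mu_{\phi_0}$.

The pole orders of these measures determine $D$, so $g_1$ preserves $D$. Then $g_1^*\phi_1=\phi_0$ almost everywhere, and so everywhere by plurisubharmonicity.

Finally, the second equation says that $Z_t=g_t^*\im H_t$ preserves $m_0$, and therefore $D$ and $\phi_0$. The family $g_t^{-1}$ is the flow of $g_t^*\re H_t=JZ_t$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Preliminaries}

The next statement involves no metrics. Its second step is in the spirit of M\"uller's conjugacy theorem for reductive automorphism groups of analytic germs \cite{Mul}.

\begin{proposition}\label{commute}
Suppose $X_0$ and $X_1$ both satisfy Definition \ref{pol} on $(M,D)$. After pulling back $X_1$ by an element of $\Aut(M,D)$, the tori $T_0$ and $T_1$ commute.
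\end{proposition}

\begin{proof}
For both structures, $Y$ is analytically the Remmert reduction of $M$. Let $o_0,o_1\in Y$ be the two vertices.

\emph{Step 1: moving $o_1$ to $o_0$.} A holomorphic vector field $V$ on $M$ tangent to $D$ has a value in the Zariski tangent space at each $y\in Y$. In the coordinates $z_j$ of $X_0$, this value is $(Vz_j(y))_j$. Let $d(y)$ be the dimension of the space of such values. The function $d$ is lower semicontinuous and $\Aut(M,D)$-invariant. The flow of $-X_i$ contracts $Y$ to $o_i$, so $d$ attains its minimum $d_0$ at both vertices.

By Fourier expansion, choose $X_0$-homogeneous fields $V_1,\dots,V_{d_0}$ whose values form a basis at $o_0$. After reordering the $z_j$, the matrix $(V_iz_j(o_0))_{i,j\le d_0}$ is invertible. Each $V_i$ sends some $z_j$ to a nonzero constant, so it lowers weights. It therefore preserves the finite-dimensional spaces of functions of bounded weight, and is complete.

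Move $o_1$ close to $o_0$ by the flow of $-X_0$. By the implicit function theorem, the complex flows of the $V_i$ then move it to a point $y$ near $o_0$ with $z_1(y)=\dots=z_{d_0}(y)=0$. As $d(y)=d_0$, the value $(w_jz_j(y))_j$ of $X_0^{1,0}$ is a combination $\sum c_iV_i(y)$. The first $d_0$ coordinates force $c=0$. Hence $y=o_0$.

\emph{Step 2: a common vertex $o$.} Choose $r$ to serve for both structures, and call the two rings $R^{(0)}$ and $R^{(1)}$. Let $A_k$ be the analytic stalk of $\pi_*(kL)$ at $o$, let $A=\bigoplus A_k$, and let $\m\subset A_0$ be the maximal ideal. Fix a large $N$. By GAGA, $A/\m^NA$ is the quotient of either $R^{(i)}$ by the $N$th power of the ideal of $o$.

The complexified tori act algebraically on the finite-dimensional space $A_0/\m^N\oplus A_r/\m^NA_r$. The group generated by their images is a connected algebraic group, in which maximal tori are conjugate. After conjugating $T_1$ by a word in $T_0^\C$ and $T_1^\C$, we may therefore assume that the two actions on $A/\m^NA$ commute.

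Put $Q=\m/\m^2\oplus A_r/\m A_r$ and $S=\operatorname{Sym}Q$. Let $\mathfrak n\subset S$ be the ideal generated by $\m/\m^2$. Choose a splitting $Q\to\m/\m^N\oplus A_r/\m^NA_r$ equivariant for both tori, and lift it $T_i$-equivariantly to $R^{(i)}$. By graded Nakayama we obtain minimal presentations $R^{(i)}=S/I_i$, and
\[
I:=I_0+\mathfrak n^N=I_1+\mathfrak n^N
\]
is invariant under both tori.

We claim that $I_0=I_1$ for large $N$. The weights of $X_i$ on $Q$, and the degrees and $X_i$-weights of minimal generators of $I_i$, are invariants of $R^{(i)}$. So they do not depend on $N$ or on our choices.

Let $S'\subset S$ be the piece of fixed degree and $X_0$-weight containing one of the generators of $I_0$. The weights on $\m/\m^2$ are positive, so the polynomial degrees in $S'$ are bounded independently of $N$. For large $N$ we get $I_0\cap S'=I\cap S'$, and this space is $T_1$-invariant. Its $X_1$-homogeneous elements lie in $I$ and have bounded $X_1$-weight, so by the same reasoning they lie in $I_1$. Thus $I_0\subset I_1$, and the claim follows by symmetry.

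For each $c$, the same argument applies to the preimages in $S$ of the ideal of the union of the components of $D$ with coefficient $c$. The two embeddings of $(M,D)$ in $\operatorname{Proj}S$ therefore have the same image, on which the two linear torus actions commute. One embedding followed by the inverse of the other is the required automorphism.
\end{proof}

\subsection{Proofs of Theorem \ref{A} and Theorem \ref{B}}

We begin with Theorem \ref{B}. The group $\Aut^X$ acts faithfully on the finite sum of weight spaces containing the $z_i$ and $\sigma_j$. The subgroup $G^X$ acts unitarily for the $L^2$ inner product. A limit of such matrices preserves the relations of $R$, and so defines an automorphism of $M$. This automorphism preserves $X$ and $\mu_\phi$, and hence $D$ and $\phi$. So $G^X$ is compact.

Its complexification $(G^X)^\C=G^X\exp(J\operatorname{Lie}G^X)$ lies in $\Aut^X$, because the fields in $\g$ are complete. Conversely, let $g\in\Aut^X$. Proposition \ref{fixed}, applied to $\phi$ and $g^*\phi$, gives $g_1\in(G^X)^\C$ with $gg_1\in G^X$. This proves Theorem \ref{B}.

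We turn to Theorem \ref{A}. By Proposition \ref{commute} we may assume that $T=T_0T_1$ is a compact torus. By Theorem \ref{B}, every compact subgroup of $\Aut^{X_i}$ is conjugate into $G^{X_i}$. After pulling back $\phi_i$ by an element of $\Aut^{X_i}$, we may thus assume that both metrics are $T$-invariant. By Proposition \ref{fixed} it remains to show that $X_0=X_1$.

The two rings now coincide, since each is spanned by the joint eigensections of $T$. Let $(ka_j^0,ka_j^1)$ be the joint weights of $R_k$, with multiplicity, and let $g_t$ be the flow of $(X_1-X_0)/2$. Fix $i$ and apply Section 3 to $\phi_i$ and $g_1^*\phi_i$, using a $\phi_i$-orthonormal joint eigenbasis. Then $\lambda_j=a_j^1-a_j^0$ and $\psi_{k,t}=g_t^*\psi_{k,0}$, so $F_k$ is constant. Proposition \ref{ends} gives $k^{-n}\sum\lambda_je^{-a_j^i}\to0$. Subtracting the cases $i=0$ and $i=1$,
\begin{equation}\label{fut}
k^{-n}\sum_j(a_j^1-a_j^0)\big(e^{-a_j^0}-e^{-a_j^1}\big)\longrightarrow0 .
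\end{equation}
Every term is nonnegative. This is a quantized form of the convexity of the weighted volume used in \cite{CDS,Cif}.

If $X_0\ne X_1$, some joint eigensection in $R_r$ has unequal weights. Extend it to $n+1$ algebraically independent joint eigensections in $R_r$. Their monomials of degree $k/r$ are linearly independent and have bounded $a^0,a^1$. On them $a^1-a^0$ is a nonzero linear function of the exponents divided by $k$. So at least $ck^n$ of them have $|a^1-a^0|\ge c$, for some $c>0$. This contradicts \eqref{fut} and proves Theorem \ref{A}.

\subsection{Proofs of Corollary \ref{limits} and Corollary \ref{toric}}

By \cite[Theorems A and B and Section 2.3]{HZ}, each limit in Corollary \ref{limits} is a klt Fano fibration polarized by its soliton field. The form $\omega$ is smooth on $M_{\reg}$ and has bounded local potentials, $f$ is proper, and the metric space is the completion of $M_{\reg}$.

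The volume form $e^{-f}\omega^n$ defines a metric $\phi$ on $-K_M$ with curvature $\omega$. Locally it differs from a bounded potential by a pluriharmonic function on the regular part, and such a function is locally bounded by normality. After adjusting constants, $(\phi,X)$ is a shrinker. Theorem \ref{A} now gives Corollary \ref{limits}.

For Corollary \ref{toric}, only existence remains. Let $b$ minimize $\int_Pe^{-\langle b,x\rangle}dx$ over the interior of the dual recession cone of $P$. The minimizer exists by \cite[Proposition 3.1]{Cif}, whose proof does not use the Delzant condition. Use coordinates $\xi_j=\log|t_j|^2$ on the dense orbit. The field $X$ with $\gamma_s(\xi)=\xi+sb$ satisfies Definition \ref{pol}.

The measure $\nu=e^{-\langle b,x\rangle}dx|_P$ is finite, has barycenter zero, and is not supported in a hyperplane. For such a measure, \cite[Theorem 2]{CK} provides a lower semicontinuous convex function $\phi:\R^n\to\R\cup\{\infty\}$, continuous outside an $\mathcal H^{n-1}$-null set, with
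\[
(\nabla\phi)_*(e^{-\phi}d\xi)=\nu .
\]

\emph{Finiteness.} For small $\varepsilon>0$ we have $\int e^{\varepsilon|\nabla\phi|-\phi}d\xi=\int e^{\varepsilon|x|}d\nu<\infty$. So on almost every line in a given direction, $\phi$ is continuous with values in $\R\cup\{\infty\}$, and $e^{\varepsilon|\phi'|-\phi}$ is integrable. Since $\varepsilon|\phi'|\le\phi+e^{\varepsilon|\phi'|-\phi}$, Gr\"onwall's inequality excludes blow-up at a finite point. Hence $\phi$ is finite on $\R^n$.

\emph{Smoothness.} We use Caffarelli's theory \cite{Caf1,Caf2}. As $P$ is convex, $\phi$ is an Alexandrov solution of
\[
\det\phi_{ij}=e^{\langle b,\nabla\phi\rangle-\phi},
\]
whose right side is locally between positive constants. If a contact set with a supporting plane had more than one point, it would have no extreme points and so would contain a line. This would confine $\nabla\phi$ to a hyperplane, which is impossible. So $\phi$ is strictly convex, hence $C^{1,\alpha}$, and then smooth by bootstrapping. Viewed as a metric on $L$, it solves \eqref{MA} on the dense orbit after adding a constant.

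\emph{Local boundedness.} The Legendre transform $u$ of $\phi$ satisfies $\int|\nabla u|^pd\nu=\int|\xi|^pe^{-\phi}d\xi<\infty$ for all $p$. By Morrey's inequality, $u$ is finite on the closed polyhedron $P$. The inequalities $\phi\ge\langle x,\xi\rangle-u(x)$ say that every monomial section in $R_r$ has bounded norm. This gives \eqref{superlog}.

For the upper bound, consider a compact subset of the affine chart of a vertex $v$. There is a $\xi_0$ such that $\langle x-v,\xi-\xi_0\rangle\le0$ on this set for all $x\in P$. Since $\nabla\phi\in P$, the local weight $\phi-\langle v,\xi\rangle$ is bounded there by its value at $\xi_0$. So $\phi$ extends to a locally bounded plurisubharmonic metric on $L$.

\emph{Properness.} On $\{\rho=1\}$, convexity gives $f\circ\gamma_s\ge(\phi^s-\phi)/s$. By \eqref{superlog} this tends to infinity uniformly as $s\to\infty$. Thus $(\phi,X)$ is a shrinker, and Corollary \ref{toric} is proved.

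\subsection{Example: non-proper solutions on $\C$}\label{example}

For $\beta>1$, choose $b>0$ with $\int_{-1}^\beta xe^{-bx}dx=0$. Apply the construction above to the measure $e^{-bx}dx$ on $[-1,\beta]$. It gives a metric on $-K_\C$ satisfying all of Definition \ref{shr} except that $f$ is bounded. Its area is proportional to $1+\beta$, so these solutions are pairwise non-isometric.

\section{Discussion}

The following questions are not settled here.
\begin{enumerate}
\item Properness of $f$ implies metric completeness at infinity, and on manifolds the converse holds by \cite{CZ}. Does the converse hold for singular solutions of \eqref{MA}?
\item Definition \ref{pol} is automatic for complete smooth solitons and for the limits in Corollary \ref{limits}. Is it automatic for every K\"ahler current solving the soliton equation with proper potential on a klt complex space?
\item Is every shrinker smooth on all of $M_{\reg}\setminus\operatorname{supp}D$? By Theorem \ref{A}, this holds for every shrinker on $(M,D)$ as soon as it holds for one.
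\item Is the existence of a shrinker equivalent to K-polystability, as conjectured in \cite{SZ}? For manifolds, necessity is proved in \cite{EZ}.
\end{enumerate}

\end{document}
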